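\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\sect}[1]{\vspace{0.5cm}\noindent{\it #1}---}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}

\title{When does a phantom field reach a singularity in exact loop quantum cosmology?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been argued that loop quantum cosmology does not turn the big rip into a non-singular bounce, because its holonomy corrections should be rejected as non-covariant. We prove that, for a phantom field, a singularity remains even if these corrections are accepted and the quantum dynamics is treated exactly. For an increasing potential $V$ with regular growth, the deciding quantity is $\tau=\int^\infty d\phi/\sqrt{2V}$. The quantum Hamiltonian in proper time is essentially self-adjoint if and only if $\tau=\infty$. If $\tau<\infty$, which holds whenever General Relativity predicts a big rip, the expected pressure has an infinite integral over every time interval, for every state and every unitary evolution. If the singularity absorbs what reaches it and the range of the field is bounded below, every state reaches it with probability one. These results allow for inverse volume corrections and a wide class of orderings. In the effective theory the singularity always comes earlier than in General Relativity, and it also occurs for $V\propto\phi^s$, $2<s\le4$, where General Relativity has none.
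\end{abstract}

{\bf Pacs numbers:} 98.80.Qc, 04.20.Dw, 04.60.Pp

\sect{1.- Introduction}
Cosmological data leave room for dark energy with equation of state $P=\omega\rho$ and $\omega<-1$. In General Relativity (GR) such phantom energy can end the universe at a finite time in a big rip \cite{ckw}. Loop quantum cosmology (LQC) bounds the energy density by a critical value $\rho_c$ \cite{as}, and its effective equations have been used to conclude that a bounce takes the place of the rip \cite{sst,sg}.

De Haro \cite{haro} disputed this conclusion on the grounds that the holonomy corrected Hamiltonian has a non-covariant Lagrangian. With that Hamiltonian granted, he judged his own model, a phantom field with an exponential potential, to be regular. His negative answer therefore rests on the covariance objection. For homogeneous backgrounds this objection is not decisive, since covariant actions with an independent connection or an auxiliary scalar reproduce the modified Friedmann equation \cite{os,llnw,ag} (in \cite{ag}, for $\rho+P>0$).

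The work closest to ours is that of Cailleteau, Cardoso, Vandersloot and Wands \cite{ccvw}. Using numerical and approximate analytic solutions of the effective equations, they found that exponential potentials lead to infinitely many bounces and a divergent curvature in finite time, and they reported similar behaviour for polynomials. They left open whether this merely signals a failure of the effective equations. Singh \cite{singh} showed that singularities of the effective theory with bounded density are weak, so that geodesics can be continued.

At the quantum level, the big rip has been studied with the Wheeler-DeWitt equation \cite{dks,bl}. In LQC, the constraint at unit lapse is known to be essentially self-adjoint for a massless field with any cosmological constant \cite{klp}. Kami\'nski \cite{kam} found infinite expectation values of the volume in models with a massless scalar clock, which have no future singularity. We know of no result deciding whether the singularity of \cite{ccvw} exists in the exact quantum theory.

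Here we show that it does, and we find the threshold on the potential at which it appears. This gives a negative answer to the question of \cite{haro} for phantom fields, including the model studied there. The proof uses no covariance argument, no effective equation and no restriction to semiclassical states.

Section 2 fixes the class of potentials and reviews the classical evolution. Section 3 defines the quantum theory and determines when its evolution is unique. Section 4 treats the effective dynamics. Section 5 contains the main result, Theorem \ref{main}, and its proof.

We set $\hbar=c=8\pi G=1$. The letter $C$ denotes positive constants that may change from line to line.

\sect{2.- Classical phantom fields and the big rip}
In a flat FRW space-time a phantom field obeys
\begin{equation}\label{kg}
\rho=-\tfrac12\dot\phi^2+V,\qquad P=-\tfrac12\dot\phi^2-V,\qquad \ddot\phi+3H\dot\phi=V'.
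\end{equation}
The field takes values in $J=\R$ or in $J=[\phi_-,\infty)$. In the second case we speak of a {\it wall} at $\phi_-$. Throughout the paper we assume:

\medskip\noindent
{\bf (V)} $V\in C^2(J)$, $V>0$, $V'>0$, $V\to\infty$ as $\phi\to\infty$, and $V^{-1/4}$ is convex for large $\phi$.

\medskip\noindent
This covers all increasing exponentials, and all positive powers if $\phi_->0$. The model of \cite{haro} is $V\propto e^{\sqrt6\phi}$ on $\R$, after reversing the sign of $\phi$. We put
\begin{equation}
\sigma=(2V)^{-1/2},\qquad \tau(L)=\int_L^\infty\sigma\,d\phi,
\end{equation}
and write $\tau<\infty$ when the integral converges. Near infinity $\sqrt\sigma$ and $\sigma$ are convex and decrease to zero. Hence their first derivatives tend to zero and their second derivatives are absolutely integrable there.

Consider a solution with $\dot\phi(t_0)>0$. Since $\frac{d}{dt}(a^3\dot\phi)=a^3V'$, the field keeps increasing. Suppose it stayed bounded. From $0\le3H^2\le\rho$, both $H$ and $\dot\phi$ would be bounded, so the solution would be global. But then (\ref{kg}) would give, with the infimum taken along the solution,
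$$\dot\phi(t)\ge(t-t_0)\inf V'-3\sup|H|\,(\phi(t)-\phi(t_0))\to\infty,$$
a contradiction. So $\phi\to\infty$, and the solution ends at
\begin{equation}\label{tend}
t_{end}=t_0+\int_{\phi(t_0)}^\infty\frac{d\phi}{\sqrt{2(V-\rho)}}\ \ge\ t_0+\tau(\phi(t_0)).
\end{equation}
In GR, where $3H^2=\rho$ and $\dot H=\dot\phi^2/2$, we call this time $t_{GR}$ for the expanding solution. A big rip therefore requires $\tau<\infty$.

The converse fails for $V=V_0\phi^s$ with $2<s\le4$ (compare \cite{st}). Indeed, wherever $6H^2\le V$ we have $dH/d\phi=\frac12\sqrt{2V-6H^2}\ge\frac12\sqrt V$, while $(\sqrt V)'=o(\sqrt V)$. Thus $6H^2\ge V$, and so $3H\ge\sqrt V$, from some moment on. Choose $M$ larger than $\dot\phi/\phi$ at that moment and larger than all later values of $V'/(\phi\sqrt V)$. Whenever $\dot\phi=M\phi$ we then have $\ddot\phi<0$. Hence $\dot\phi\le M\phi$ persists, and $t_{GR}=\infty$.

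\sect{3.- Loop quantization}
Let $v=a^3$ and $\{\beta,v\}=\gamma/2$, where $\gamma$ is the Barbero-Immirzi parameter, and let $\lambda^2$ be the area gap. The holonomy corrected Hamiltonian is \cite{as,haro}
\begin{equation}\label{ham}
{\mathcal H}_{LQC}=-\rho_c\,v\sin^2(\lambda\beta)-\frac{p_\phi^2}{2v}+vV(\phi),\qquad\rho_c=\frac3{\gamma^2\lambda^2}.
\end{equation}
In the quantum theory the volume takes discrete values $v_n$, $n\ge1$. States are sequences $\Phi=(\psi_n(\phi))$ in $\hh=\ell^2\otimes L^2(J)$, and $-{\mathcal H}_{LQC}$ becomes
\begin{equation}\label{K}
(K\Phi)_n=h_n\psi_n+\sum_{n'}\Theta_{nn'}\psi_{n'},\qquad h_n=-\frac{B_n}2\partial_\phi^2-v_nV(\phi).
\end{equation}
Here $B_n$ are the eigenvalues of the inverse volume. At a wall we impose $\psi_n(\phi_-)=0$. We assume only the following.

\medskip\noindent
{\bf (Q)} The numbers $v_n/n$ and $nB_n$ lie between two positive constants, and $|B_{n+1}-B_n|\le C/n^2$. The matrix $\Theta$ is Hermitian, $|\Theta_{nn'}|\le Cn$, and $\Theta_{nn'}=0$ for $|n-n'|>d$, with $d$ fixed.

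\medskip\noindent
The standard example is $v_n=\gamma\lambda n$ with $\Theta=\rho_c\sqrt v\sin^2(\lambda\beta)\sqrt v$. One may take $B_n=1/v_n$, or the corrected value $\frac4{\gamma\lambda}(\sqrt{n+1/2}-\sqrt{n-1/2})^2$ used in \cite{haro}. Other orderings and regularizations are covered whenever they decouple zero volume and give a difference operator of finite order with linearly growing coefficients.

Write $v$ and $B$ for the diagonal matrices, and put
$$b=vB,\qquad G=B^{-1}[B,\Theta],\qquad\mbox{so that}\quad G_{nn'}=(1-B_{n'}/B_n)\Theta_{nn'}.$$
By (Q) we have $0<b_-\le b_n\le b_+<\infty$, and both $B\Theta$ and $G$ are bounded. The total density $B^{1/2}\Theta B^{1/2}$ is bounded too, which is the usual sign of singularity resolution in LQC.

We measure proper time with a dust clock \cite{hp}. After a complex conjugation, which changes no probability and preserves (Q), the constraint reads
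\begin{equation}\label{sch}
i\partial_t\Psi=K\Psi,
\end{equation}
and $K$ is the energy of the dust. Let $K_{min}$ be $K$ on finite sequences of smooth functions that have compact support in $J$ and vanish at the wall. Its adjoint is $K$ on
$$\D=\{\Phi\in\hh:\ \psi_n\in H^2_{loc}(J),\ \psi_n=0\mbox{ at the wall},\ K\Phi\in\hh\}.$$

\begin{theorem}\label{sa}
If $\tau=\infty$, then $K_{min}$ is essentially self-adjoint. If $\tau<\infty$, it has self-adjoint extensions and both deficiency indices are infinite.
\end{theorem}

\begin{proof}
We start with a single $h_n$, for which the criterion is classical \cite{rs}. The Liouville-Green theorem \cite[Ch.~6]{olver} says that if $f>0$ is $C^2$ and $f^{-1/4}(f^{-1/4})''$ is absolutely integrable at infinity, then $\psi''+f\psi=0$ has solutions $f^{-1/4}e^{\pm i\int\sqrt f}(1+\epsilon_\pm)$ with $\epsilon_\pm\to0$ and $\epsilon_\pm'/\sqrt f\to0$. Put $\nu_n=\sqrt{v_n/B_n}$ and $\xi=\int^\phi d\phi/\sigma$. By (V), the equation $h_n\psi=0$ has solutions
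$$f_n^\pm=\sqrt\sigma\,e^{\pm i\nu_n\xi}(1+o(1)),\qquad B_n(f_n^\pm)'=\pm i\sqrt{b_n/\sigma}\,e^{\pm i\nu_n\xi}(1+o(1)).$$
They are square integrable at $+\infty$ exactly when $\tau<\infty$. At $-\infty$ the potential is bounded, so no condition is needed there. By Weyl's alternative, $h_n$ is essentially self-adjoint if $\tau=\infty$ and has indices $(1,1)$ if $\tau<\infty$.

Let $\tau<\infty$ and $\Phi\in\D$. Then $h_n\psi_n\in L^2$, and variation of constants gives
\begin{equation}\label{asym}
\begin{split}
\psi_n&=\sqrt\sigma\left(\alpha_n^+e^{i\nu_n\xi}+\alpha_n^-e^{-i\nu_n\xi}+o(1)\right),\\
B_n\psi_n'&=i\sqrt{b_n/\sigma}\left(\alpha_n^+e^{i\nu_n\xi}-\alpha_n^-e^{-i\nu_n\xi}+o(1)\right).
\end{split}
\end{equation}
The amplitudes $\alpha_n^\pm$ are continuous in the graph norm of $K$. Integration by parts yields
\begin{equation}\label{flux}
2\,{\rm Im}\langle\psi_n,h_n\psi_n\rangle=-\sqrt{b_n}\left(|\alpha_n^+|^2-|\alpha_n^-|^2\right).
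\end{equation}
So the condition $\alpha_n^-=z\alpha_n^+$ defines an operator $h_{n,z}$ which is self-adjoint for $|z|=1$ and maximal dissipative for $z=0$.

Let $K_z$ be $K$ on finite sequences in $\D$ satisfying this condition. We show that $K_z-i$ has dense range by Carleman's argument for Jacobi matrices. It rests on the fact that
\begin{equation}\label{carl}
s_r\ge0,\quad\sum_rs_r<\infty\quad\Longrightarrow\quad\liminf_{r\to\infty}rs_r=0.
\end{equation}
If $Y=(y_n)$ is orthogonal to the range, then $h_{n,z}^*y_n+(\Theta Y)_n+iy_n=0$, and ${\rm Im}\langle y_n,h_{n,z}^*y_n\rangle\ge0$. Let $\Pi_r$ project on $n\le r$. Pairing with $\Pi_rY$ and taking imaginary parts gives
$$\|\Pi_rY\|^2\le|\langle\Pi_rY,\Theta(1-\Pi_r)Y\rangle|\le Cr\sum_{|n-r|\le d}\|y_n\|^2.$$
By (\ref{carl}), $Y=0$. For $|z|=1$ the same holds for $K_z+i$, so $K_z$ is essentially self-adjoint. Thus the two indices of $K_{min}$ are equal. They are infinite because the functionals $\alpha_n^\pm$ are independent on $\D$ and vanish on the domain of $\overline{K_{min}}$.

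If $\tau=\infty$, the same argument with the closure of $h_n$ in place of $h_{n,z}$ shows that $K_{min}\pm i$ have dense range.
\end{proof}

\begin{remark}
For $z=0$ the proof and the Lumer-Phillips theorem show that $-i\overline{K_0}$ generates a contraction semigroup. We call it the absorbing evolution. No wave comes back from $\phi=\infty$, and for a normalized initial state $1-\|\Psi(t)\|^2$ is the probability of having arrived there by time $t$.
\end{remark}

\sect{4.- Effective evolution}
Treated classically and without dust, the Hamiltonian (\ref{ham}) gives (\ref{kg}) together with
\begin{equation}\label{eff}
\rho=\rho_c\sin^2(\lambda\beta),\qquad H=\frac{\sin(2\lambda\beta)}{2\gamma\lambda},\qquad\dot\beta=\frac\gamma2\dot\phi^2.
\end{equation}
The next theorem proves the behaviour observed in \cite{ccvw}, gives its exact threshold, and compares it with GR.

\begin{theorem}\label{effth}
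A solution with $\dot\phi(t_0)>0$ ends at a finite time $t_{LQC}$ if and only if $\tau<\infty$. In that case $a$ has a finite positive limit, $P\to-\infty$, and the scalar curvature $R$ is unbounded above and below. Moreover $t_{LQC}<t_{GR}$, where the GR solution has the same $\phi(t_0)$ and $\dot\phi(t_0)$.
\end{theorem}

\begin{proof}
Since $3H^2\le\rho$, the derivation of (\ref{tend}) applies. As $0\le\rho\le\rho_c$, the integral converges exactly when $\tau<\infty$. Then $\ln a$ converges because $H$ is bounded, and $P=\rho-2V\to-\infty$. Also $d\beta/d\phi=\gamma\dot\phi/2\to\infty$. So $\beta\to\infty$, and $R=3\dot\phi^2\cos(2\lambda\beta)+12H^2$ is unbounded in both directions.

Regard $x=\sqrt{\rho/3}$ as a locally Lipschitz function of $\phi$. By (\ref{eff}),
$$x'\le\tfrac12\dot\phi=\tfrac12\sqrt{2V-6x^2},$$
while equality holds in GR. The right side decreases with $x$, so $x_{LQC}-x_{GR}$ cannot increase where it is positive. Hence $x_{LQC}\le x_{GR}$. The increasing function $x_{GR}$ is unbounded, since otherwise its derivative would diverge. The inequality is therefore strict for large $\phi$, and (\ref{tend}) gives $t_{LQC}<t_{GR}$.
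\end{proof}

Holonomy corrections reduce the Hubble friction on the field, and so they shorten the life of the universe. For $V\propto\phi^s$ with $2<s\le4$ they make it finite when in GR it is infinite.

\sect{5.- Quantum phantom cosmology}
Theorem \ref{effth} does not settle the quantum problem. Near $t_{LQC}$ the volume oscillates with an amplitude of order $v\rho_c/V$. This falls below the lattice spacing, where the effective equations cannot be trusted. We now work directly with (\ref{sch}), and assume $\tau<\infty$.

For a continuous $\Psi:[t_1,t_2]\to\hh$ and $\chi\in C_c^\infty(t_1,t_2)$, put $\Psi[\chi]=\int\chi\Psi\,dt$. We call $\Psi$ a {\it solution} if
\begin{equation}\label{sol}
\Psi[\chi]\in\D\quad\mbox{and}\quad K\Psi[\chi]=-i\Psi[\dot\chi]\quad\mbox{for all }\chi.
\end{equation}
No boundary condition at infinity is imposed. Every initial state in $\hh$ gives a solution under every self-adjoint extension of $K_{min}$, and also under the absorbing evolution.

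Let $p_t(L)=\sum_n\int_L^\infty|\psi_n(t,\phi)|^2d\phi$ be the probability of $\phi>L$, and define
$$\NN(t_1,t_2)=\liminf_{L\to\infty}\frac1{\tau(L)}\int_{t_1}^{t_2}p_t(L)\,dt.$$
A passage between $L$ and infinity takes a time asymptotic to $\tau(L)$, so $\NN$ measures the expected number of encounters with the singularity. The operators for the pressure, the Hubble rate in (\ref{eff}) and the curvature are
$$\hat P=-\tfrac12B^2\hat p_\phi^2-V,\qquad(\hat H\Phi)_n=\frac{\psi_{n+1}-\psi_{n-1}}{4i\gamma\lambda},\qquad\hat R=6i[K,\hat H]+12\hat H^2,$$
with $\psi_0=0$. The expectation of $\hat P$ is understood as a quadratic form with values in $[-\infty,0]$.

\begin{theorem}\label{main}
Assume (V), (Q) and $\tau<\infty$.

(a) Every solution that is not identically zero on $[t_1,t_2]$ satisfies
$$\NN(t_1,t_2)>0,\qquad\int_{t_1}^{t_2}\langle\sqrt V\rangle\,dt=\infty,\qquad\int_{t_1}^{t_2}\langle\hat P\rangle\,dt=-\infty.$$
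If $v_n/B_n$ is strictly increasing, as in the examples above, then also $\hat R\Psi[\chi]\notin\hh$ for some $\chi\in C_c^\infty(t_1,t_2)$.

(b) Under the absorbing evolution, for every initial state and every $\phi_0\in J$,
$$\lim_{T\to\infty}\frac1T\int_0^Tp_t(\phi_0)\,dt=0.$$
If there is a wall, then $\|\Psi(t)\|\to0$: the singularity is reached with probability one.

(c) If there is a wall, then $\liminf_{T\to\infty}\NN(0,T)/T>0$ for every self-adjoint extension and every non-zero initial state in its domain.
\end{theorem}

The idea is to read the constraint as an evolution equation in $\phi$ and to use energy functions, as in Kato's growth estimates \cite{kato}. The difficulty is that $\Theta$ is unbounded and couples infinitely many volumes. We weight the energy with $B$, so that only the bounded matrices $B\Theta$ and $G$ appear.

\step{Step 1. Energy identities.}
At fixed $\phi$, let $|\cdot|$ be the norm of $\ell^2$ and $(\cdot,\cdot)$ the real part of its inner product. Take $\Phi\in\D$ and $E\in\R$, and put $F=(K-E)\Phi$. Then
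\begin{equation}\label{ode}
B\Phi''=2(\Theta-E-vV)\Phi-2F.
\end{equation}
Hence $B^2\Phi''$ is square integrable on $J\cap(-\infty,L]$ for every $L$. So is $B\Phi'$, by the interpolation inequality $B_n\|\psi'\|\le C(B_n^2\|\psi''\|+\|\psi\|)$ on that set. Define
$$k=\tfrac12|B\Phi'|^2,\qquad m=(\Phi,b\Phi),\qquad\theta=(\Phi,B(\Theta-E)\Phi),$$
$$j=(B\Phi,B\Phi'),\qquad W=k+Vm-\theta.$$
If $\Phi$ has finitely many components, differentiation and (\ref{ode}) give
\begin{equation}\label{id}
\begin{split}
W'&=V'm+(B\Phi',G\Phi-2F),\\
j'&=2(k-Vm+\theta)-2(B\Phi,F),\qquad(|B\Phi|^2)'=2j.
\end{split}
\end{equation}

For general $\Phi$, apply this to $\Pi_r\Phi$, whose source is $\Pi_rF+[\Theta,\Pi_r]\Phi$. On a compact subinterval of $J$, the terms containing this commutator have $L^1$ norm at most $Crs_r$, where
\begin{equation}\label{sr}
s_r=\sum_{|n-r|\le d}\int\left(|B_n\psi_n'|^2+|\psi_n|^2\right)d\phi.
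\end{equation}
By (\ref{carl}) they tend to zero along a subsequence. All other terms converge in $L^1$, and the truncated functions converge almost everywhere. So $W$, $j$ and $|B\Phi|^2$ have absolutely continuous representatives that obey (\ref{id}), and the convergence to them is uniform along the subsequence. In particular, at a wall $W\ge0$ and $j=|B\Phi|^2=0$.

\step{Step 2. An adiabatic invariant.}
Fix $E_0$, let $|E|\le E_0$, and set $I=\sigma W-\frac12\sigma'j$. We have $\sigma V=1/(2\sigma)$, $|\theta|\le C|\Phi|^2$ and $\sigma,\sigma'\to0$. Hence there is an $L_0$, independent of $\Phi$ and $E$, such that almost everywhere on $[L_0,\infty)$
\begin{equation}\label{equiv}
C^{-1}I\le\sigma|B\Phi'|^2+\sigma^{-1}|\Phi|^2\le CI.
\end{equation}
In particular $|j|\le C|\Phi||B\Phi'|\le CI$. Since $2\sigma'V+\sigma V'=0$, the large terms cancel when we differentiate $I$ using (\ref{id}):
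\begin{equation}\label{Iprime}
I'=-2\sigma'\theta-\tfrac12\sigma''j+\sigma(B\Phi',G\Phi-2F)+\sigma'(B\Phi,F).
\end{equation}
Therefore
$$|I'|\le C(\sigma+|\sigma''|)I+C\sqrt{\sigma I}\,|F|.$$
Both $\sigma+|\sigma''|$ and $\sqrt\sigma|F|$ are integrable, because $\tau<\infty$. Apply Gronwall's inequality to $\sqrt{I+\epsilon}$ in both directions and let $\epsilon\to0$. It follows that $I$ has a finite limit $I_\infty(\Phi)$, and that
\begin{equation}\label{gron}
\sqrt{I(\phi)}\le C\sqrt{I_\infty}+C\int_\phi^\infty\sqrt\sigma\,|F|,\qquad\phi\ge L_0.
\end{equation}

The limit is independent of $E$, and is given by
\begin{equation}\label{Iinf}
I_\infty=\sum_nb_n\left(|\alpha_n^+|^2+|\alpha_n^-|^2\right)=\lim_{L\to\infty}\frac1{\tau(L)}\int_L^\infty m\,d\phi.
\end{equation}
For $\Pi_r\Phi$ the first equality follows from (\ref{asym}). To pass to the limit, note that $|\Phi||B\Phi'|$ is bounded and $\sigma B\Phi'$ is square integrable on $[L_0,\infty)$, by (\ref{equiv}). Repeat the truncation of Step 1 in (\ref{Iprime}) on this whole half-line, with $\sigma B_n\psi_n'$ in place of $B_n\psi_n'$ in (\ref{sr}). The truncated invariants converge uniformly to $I$ along a subsequence, which proves the first equality.

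For the second, multiply the equation for $j'$ by $\sigma^2$ and integrate by parts. As $j$ is bounded, and $\theta$ and $|\Phi||F|$ are integrable,
$$\int_L^\infty\sigma^2(k-Vm)=O(\sigma(L)^2)=o(\tau(L)).$$
The last estimate uses $\sigma(L)^2=2\int_L^\infty\sigma|\sigma'|$. On the other hand $\sigma(k+Vm)\to I_\infty$, so
$$\int_L^\infty\sigma^2(k+Vm)=(I_\infty+o(1))\,\tau(L).$$
Subtracting and using $2\sigma^2V=1$ completes the proof of (\ref{Iinf}).

\step{Step 3. Unique continuation from the singularity.}
We claim that a solution with $I_\infty(\Psi[\chi])=0$ for all $\chi$ vanishes on $[t_1,t_2]$. The argument is of Holmgren type and uses iterated convolutions, as in \cite[\S1.3]{horm}.

Let $0<\delta\le1$ and $\chi\in C_c^\infty(t_1+\delta,t_2-\delta)$. Let $\chi_q$ be $\chi$ convolved $q$ times with the uniform probability density on $[-\delta/q,\delta/q]$. It is supported in $(t_1,t_2)$. The total variance of the smoothing is $\delta^2/(3q)$, so $\Psi[\chi_q]\to\Psi[\chi]$ as $q\to\infty$. Letting each derivative fall on a different factor gives
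\begin{equation}\label{box}
\|\Psi[\chi_q^{(l)}]\|\le M(q/\delta)^l\quad(0\le l\le q),\qquad M=\|\chi\|_{L^1}\sup_t\|\Psi(t)\|.
\end{equation}

First consider large $\phi$. Put $u_l(\phi)=\int_\phi^\infty\sqrt\sigma\,|\Psi[\chi_q^{(l)}]|$. Equations (\ref{sol}), (\ref{equiv}) and (\ref{gron}), with $E=0$, give $u_l(\phi)\le C\int_\phi^\infty\sigma u_{l+1}$. After $q$ iterations, for $L\ge L_0$,
$$u_0(L)\le\frac{(C\tau(L))^q}{q!}\,u_q(L)\le M\sqrt{\tau(L)}\left(\frac{eC\tau(L)}\delta\right)^q.$$
Choose $L$ with $eC\tau(L)<\delta$ and let $q\to\infty$. Then $\Psi$ vanishes for $\phi\ge L$ and $t_1+\delta<t<t_2-\delta$.

Now suppose that $\Psi$ vanishes for $\phi\ge\ell$ on some time interval, where $\ell\le L$. For test functions in that interval and $\phi\le\ell$, equation (\ref{ode}) and the bound $V\le V(L)$ give
$$|\psi_n[\chi](\phi)|\le C\int_\phi^\ell(y-\phi)\Big(n^2\sum_{|n'-n|\le d}|\psi_{n'}[\chi](y)|+n|\psi_n[\dot\chi](y)|\Big)dy.$$
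Apply this to $\chi_q$, now built with a margin $\eta\le1$ in place of $\delta$, and iterate $q\ge n$ times. All volume indices that occur are at most $(d+1)q$. The $q$-th power of the integral operator has norm at most $\Delta^{2q}/(2q)!$ on $L^2(J\cap[\ell-\Delta,\ell])$. By (\ref{box}), the norm of $\psi_n[\chi_q]$ in this space is at most
$$M\frac{\Delta^{2q}}{(2q)!}\sum_{l=0}^q\binom ql(Cq^2)^{q-l}(Cq)^l\Big(\frac q\eta\Big)^l\le M\Big(\frac{C_1\Delta^2}\eta\Big)^q,$$
with $C_1$ independent of $n$, $\ell$ and $\eta$. Take $\Delta=\sqrt{\eta/(2C_1)}$ and let $q\to\infty$. The region where $\Psi$ vanishes grows by $\Delta$ in $\phi$, at the cost of a time $\eta$ at each end.

Advancing any fixed distance in this way costs a total time $O(\sqrt\eta)$, which can be made arbitrarily small. So $\Psi=0$ on $(t_1+\delta,t_2-\delta)$, and the claim follows as $\delta\to0$.

\step{Step 4. Proof of (a).}
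By Step 3 there is a $\chi$ such that $\Phi=\Psi[\chi]$ has $I_\infty>0$. The Cauchy-Schwarz inequality gives
$$\int_L^\infty m\le b_+\|\chi\|_{L^2}^2\int_{t_1}^{t_2}p_t(L)\,dt.$$
So $\NN>0$ by (\ref{Iinf}). Thus there are $c_1>0$ and $L_1$ with $\int p_t(L)\,dt\ge c_1\tau(L)$ for $L\ge L_1$. By Tonelli's theorem,
$$\int_{t_1}^{t_2}\langle\sigma^{-1}\rangle\,dt\ge c_1\int_{L_1}^\infty(\sigma^{-1})'(L)\,\tau(L)\,dL=c_1\int_{L_1}^\infty\Big(1-\frac{\sigma(\phi)}{\sigma(L_1)}\Big)d\phi=\infty.$$
Since $\sigma^{-1}=\sqrt{2V}\le V+\frac12$ and $\hat P\le-V$, both divergences follow.

For the curvature, we compute modulo $L^2(J)$. By (\ref{ode}), $\psi_n''\equiv-2\nu_n^2V\psi_n$ for every $n$. Therefore
$$(\hat R\Phi)_{n+1}\equiv\frac{3B_{n+1}}{2\gamma\lambda}\,V\left[(\nu_{n+2}^2-\nu_{n+1}^2)\psi_{n+2}+(\nu_{n+1}^2-\nu_n^2)\psi_n\right].$$
By (\ref{Iinf}) we can choose $n$ with $(\alpha_n^+,\alpha_n^-)\ne(0,0)$. The frequencies $\pm\nu_n$ and $\pm\nu_{n+2}$ are distinct. So by (\ref{asym}) the bracket is $\sqrt\sigma\,(S(\xi)+o(1))$, where $S$ is a trigonometric sum with positive mean square. As $V^2\sigma\,d\phi=d\xi/(4\sigma^2)$, this component is not square integrable.

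\step{Step 5. An estimate at finite $\phi$.}
Given $\phi_0\in J$, $\epsilon>0$ and $E_0$, we show that there is a $C$ such that
\begin{equation}\label{obs}
\int_{\phi_0}^\infty|\Phi|^2\le\epsilon\|\Phi\|^2+C\left(\|F\|^2+I_\infty(\Phi)\right)
\end{equation}
for all $\Phi\in\D$ and $|E|\le E_0$. We may take $L_0>\phi_0$. By (\ref{gron}), $I\le C(\|F\|^2+I_\infty)$ on $[L_0,\infty)$. Together with (\ref{equiv}), this bounds the part of the integral beyond $L_0$.

For the rest, take $g>0$ and put
$$Q=e^{2g(\phi-\phi_0)}\left(W+gj+g^2|B\Phi|^2\right),\qquad Z=B(\Phi'+g\Phi).$$
The matrix $BG=[B,\Theta]$ is anti-Hermitian, so $(B\Phi,G\Phi)=0$. Then (\ref{id}) gives
\begin{align*}
e^{-2g(\phi-\phi_0)}Q'&=2g|Z|^2+V'm+(Z,G\Phi-2F)\\
&\ge\Big(b_-V'-\frac{\|G\|^2}{4g}\Big)|\Phi|^2-\frac{|F|^2}g.
\end{align*}
Let $2\mu>0$ be the minimum of $b_-V'$ on $J\cap[\phi_0-1,L_0]$. Choose $g$ so that $\|G\|^2/(4g)\le\mu$ and $e^{-2g}\le\epsilon$.

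At a wall $Q\ge0$. If $J=\R$, then $Q$ is integrable near $-\infty$ and tends to zero along a sequence. In either case, integrating from the left end up to $L_0$ gives
$$\mu\int_{\phi_0}^{L_0}|\Phi|^2\le Q(L_0)+\mu\epsilon\|\Phi\|^2+C\|F\|^2.$$
Finally $Q(L_0)\le CI(L_0)$, by (\ref{equiv}) and continuity. This proves (\ref{obs}).

\step{Step 6. Proof of (b) and (c).}
We pass from (\ref{obs}) to an estimate in time by Fourier transformation, a method used in control theory \cite{bz}. Let the initial state be normalized and in the domain of the generator. Then $\|\Psi\|\le1$ and $\|\dot\Psi\|\le A=\|K\Psi(0)\|$.

For $T>2$, take $\chi\in C_c^\infty(0,T)$ with $0\le\chi\le1$, $|\dot\chi|\le2$ and $\chi=1$ on $[1,T-1]$. Put $\Phi_E=\Psi[\chi e^{iEt}]$. By (\ref{sol}),
$$F_E=(K-E)\Phi_E=-i\Psi[\dot\chi e^{iEt}].$$
With all $E$-integrals taken against $dE/2\pi$, Plancherel's theorem gives
$$\int\|\Phi_E\|^2\le T,\qquad\int\|F_E\|^2\le8,\qquad\int E^2\|\Phi_E\|^2\le2A^2T+16.$$
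Choose $E_0>0$ with $2A^2/E_0^2\le\epsilon$. Use (\ref{obs}) for $|E|\le E_0$ and the third bound for $|E|>E_0$. We obtain, with $C$ independent of $T$,
\begin{equation}\label{time}
\int_0^Tp_t(\phi_0)\,dt\le2\epsilon T+C+C\int I_\infty(\Phi_E).
\end{equation}

For the absorbing evolution, $\Phi_E$ lies in the domain of $\overline{K_0}$. On this domain $\alpha_n^-=0$. Approximating by finite sequences, (\ref{flux}), (\ref{Iinf}) and Fatou's lemma give
$$I_\infty(\Phi_E)\le2\sqrt{b_+}\,|{\rm Im}\langle\Phi_E,K\Phi_E\rangle|\le2\sqrt{b_+}\,\|\Phi_E\|\,\|F_E\|.$$
So the last term of (\ref{time}) is $O(\sqrt T)$. Since $\epsilon$ is arbitrary, the time average of $p_t(\phi_0)$ tends to zero. This extends to all initial states, because the domain is dense and the evolution is contractive. With a wall, $p_t(\phi_-)=\|\Psi(t)\|^2$ is non-increasing, so it tends to zero. This proves (b).

For a unitary evolution with a wall, $p_t(\phi_-)=1$. By (\ref{Iinf}), Fatou's lemma and Plancherel's theorem, $\int I_\infty(\Phi_E)\le b_+\NN(0,T)$. Taking $\phi_0=\phi_-$ and $\epsilon=1/4$ in (\ref{time}) gives $T/2\le C+C\NN(0,T)$. This proves (c).\hfill$\Box$

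\begin{remark}
Part (a) holds on arbitrarily short intervals, so by itself it could be an effect of small tails. Parts (b) and (c) show that, with a wall at any finite position, the whole state is involved. Without a wall, (b) shows that on average no probability remains where $V$ exceeds any given positive value, if $\inf V=0$. In that case we have not excluded that some of it drifts to $\phi=-\infty$.
\end{remark}

\begin{remark}
The dust can be as light as one likes. The theorem covers states with any distribution of dust energy, and (a) also covers any normalizable solution of the dust-free constraint $K\Phi=0$.
\end{remark}

\begin{remark}
The sign of $\Theta$ was never used. Replacing $\Theta$ by $-\Theta$ turns $K$ into the Hamiltonian of an ordinary scalar field with the negative potential $-V$. Theorems \ref{sa} and \ref{main} therefore hold for that field too, with the sign of the pressure reversed. This covers the second model of \cite{ccvw}.
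\end{remark}

\sect{6.- Conclusions}
For phantom potentials satisfying (V), the convergence of $\int^\infty d\phi/\sqrt V$ decides both whether the effective evolution ends and whether the quantum evolution needs boundary conditions at the singularity. The integral converges whenever GR has a big rip, and also in some cases where it has none. When it converges, no state and no unitary boundary condition keeps the expected pressure bounded on any time interval. With an absorbing singularity and a field range bounded below, every state ends in the singularity.

LQC does bound the density and the Hubble rate. The singularity that remains in the effective theory is weak in the sense of \cite{singh}, and the effective bounce of a fluid with constant $\omega$ is regular \cite{sst}. For a phantom field, however, exact LQC replaces the big rip by another finite-time singularity, whatever view one takes of the covariance of holonomy corrections.

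\end{document}
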